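\documentclass[aps,amssymb,superscriptaddress,titlepage]{revtex4}
\usepackage{amsmath}
\usepackage{amsfonts}

\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\TV}{\operatorname{TV}}
\newcommand{\tr}{\operatorname{tr}}
\DeclareMathOperator\artanh{artanh}

\begin{document}

\title{Exact limits on the precision of moving quantum clocks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the ultimate precision of a quantum clock made of the fundamental mode of a rigid cavity, for arbitrary acceleration and tidal field. Unless the trip delays all light rays in the cavity equally, the quantum Fisher information of every initial state grows at most linearly with the photon number. We compute the optimal slope and show that homodyne detection attains it. We also find that motion can improve the clock at every photon number, and by an arbitrarily large factor. In flat spacetime, the largest gain for a coherent state is $4\varrho/\pi^2+O(\ln\varrho)$, where $\varrho=\int|a|\,d\tau/c$ is the total rapidity spent. This limit is reached by round trips with arbitrarily small acceleration and speed. The same trips squeeze the clock mode to a fraction $4/\varrho$ of the vacuum variance, which is asymptotically optimal.
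\end{abstract}
\maketitle

\section*{Introduction}
Optical clocks resolve time dilation within a single laboratory \cite{chou}. Relativity thus enters the reading of the best clocks, and one may ask whether it also enters their precision.

A light clock is a natural system in which to study this question. Its pointer is the phase of a field mode confined between two mirrors \cite{twin}. Changes in acceleration mix this mode with the others and create photons through the Dynamical Casimir Effect \cite{moore,wilson}. Lindkvist, Sab\'in, Johansson and Fuentes \cite{source} computed the resulting change in the quantum Fisher information (QFI). They used Gaussian states, piecewise constant acceleration $a$, and an expansion in $h=aL/c^2$, where $L$ is the cavity length. They found that squeezed vacuum is degraded more than a coherent state, and that motion improves the precision for very small photon numbers. They expected that brighter states could benefit at larger $h$, beyond the reach of their expansion. The later review \cite{review} likewise concludes that motion typically lowers the precision.

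Several related results are known. The transformation of the field for general acceleration has been written as a time-ordered exponential and evaluated at small $h$ \cite{bruschi13}, and extended to static curved spacetimes \cite{lock}. The precision lost by monitoring only some of the modes has been bounded for weak Bogoliubov transformations \cite{friis}. Bounds that are linear in the photon number exist for loss and thermal noise \cite{escher,gagatsos,gorecki}. Finally, Dodonov and Andreata \cite{dodonov} solved the resonantly vibrating cavity. They showed that intermode coupling stops the squeezing of the fundamental mode at $4/\pi^2$ of the vacuum variance.

In this paper, we solve the precision problem without expanding in $h$. First, we fix the trajectory and optimise over all initial states of the clock mode, including non-Gaussian states and states entangled with a memory. The optimal QFI is $4\lambda N$ to leading order in the photon number $N$, with an explicit $\lambda$. The only exceptions are trips that return the field unchanged up to a delay. Second, we fix a coherent state and optimise over all trajectories. The QFI can then be multiplied by any factor, for all $N$ at once and with $h$ as small as we like. We find the optimal factor for a given total rapidity, including its leading constant. The optimal trips also go arbitrarily far below the squeezing floor of the resonant drive.

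\section*{Cavity clock}
Let us start with the model. A massless field in $1+1$ dimensions vanishes on two mirrors. These stay at proper distance $L/2$ on either side of a central worldline, whose proper time is $\tau$. In Fermi coordinates the line element is $u^2c^2d\tau^2-dx^2$. We use the variables
\be
s=\pi c\tau/L,\qquad y=\pi\left(x/L+1/2\right)\in[0,\pi],
\ee
in which the fundamental frequency of the inertial cavity is one. The function $u(s,y)$ contains both the acceleration and the tidal field. We assume that it is bounded away from zero and twice continuously differentiable in $y$, that it and these derivatives are piecewise continuous in $s$, and that $u=1$ before and after the trip. We extend $u$ to an even $2\pi$-periodic function of $y$. In flat spacetime $u=1+ax/c^2$, that is,
\be
u=1+h(s)w(y),\qquad w(y)=\frac{|y|}{\pi}-\frac12\quad(|y|\le\pi),\label{eq:flat}
\ee
with $|h|<2$. The triangle wave $w$ has Fourier coefficients $\hat w_k=-2/(\pi k)^2$ for odd $k$ and zero for even $k$. Throughout, $\hat g_k=\frac1{2\pi}\int_0^{2\pi} g\,e^{-iky}dy$.

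The wave equation is $\partial_s(u^{-1}\partial_s\phi)=\partial_y(u\,\partial_y\phi)$. Together with the boundary conditions, it is solved by
\be
\phi(s,y)=\psi(s,y)-\psi(s,-y),\qquad \partial_s\psi+u\,\partial_y\psi=0,
\ee
where $\psi$ is periodic in $y$. Thus $\psi$ is constant along the light rays $dy/ds=u$, which run around a circle. The trip is completely described by the \emph{ray map} $f$, which sends the initial position of a ray to its final position. This is Moore's method \cite{moore} in the language of circle maps \cite{llave,martin}. Inertial motion gives a rotation, $f(y)=y+\Theta$.

Linearising the ray equation, we obtain
\be
\ln f'(y)=\int\partial_yu\,ds,\label{eq:fprime}
\ee
where the integral follows the ray. The integrand jumps only at the mirrors $y=0,\pi$, which the rays cross with a speed bounded from below. Two nearby rays therefore lie on opposite sides of a mirror for a time at most proportional to their separation. It follows that $f'$ is positive and Lipschitz continuous.

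\section*{Clock precision}
Initially the fundamental mode has at most $N$ photons on average, and the higher modes are empty. The fundamental mode may be entangled with a memory that the trip does not affect. At the end, this mode and the memory are measured.

The parameter to be estimated is the duration $\theta$ of an inertial interval. If $f_1$ and $f_2$ are the fixed ray maps of the motion before and after that interval, then
\be
f(y)=f_2\big(f_1(y)+\theta\big).\label{eq:theta}
\ee
When $f_2$ is the identity, the interval comes after the trip, and we recover the figure of merit of \cite{source}. The other choices describe time elapsed before departure or while coasting.

The variance of an unbiased estimate of $\theta$ is at least $1/H$ per run, where the QFI can be written as \cite{braunstein,gorecki}
\be
H=\sup_O\frac{(\partial_\theta\langle O\rangle)^2}{\Var O}.\label{eq:qfi}
\ee
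The supremum is over the observables of the measured system. For a clock at rest, a coherent state has $H=4N$, while squeezed vacuum has the Heisenberg scaling $H=8N(N+1)$.

For a Gaussian state, $H$ is the sum of two non-negative terms \cite{pinel}. One depends only on the covariance matrix. The other is the maximum of the quotient in (\ref{eq:qfi}) over quadratures.

\section*{Bogoliubov transformation}
Let us now express the final state through $f$. Before the trip, $\psi=\sum_{n\ge1}(4\pi n)^{-1/2}(a_ne^{iny}+{\rm h.c.})$. After the trip the field is $\psi\circ f^{-1}$. We take its first Fourier coefficient, change variables and integrate by parts. The final annihilation operator of the clock mode is then
\be
b=\sum_{n\ge1}\sqrt n\left(\gamma_n^*a_n-\gamma_{-n}^*a_n^\dagger\right),\qquad
\gamma_n=\frac1{2\pi}\int_0^{2\pi}e^{if(y)-iny}dy.\label{eq:bogo}
\ee
The commutator is preserved because $\sum_{n\in\mathbb Z}n|\gamma_n|^2=\frac1{2\pi}\int f'dy=1$. The quadrature $Q_\alpha=e^{i\alpha}b+{\rm h.c.}$ takes the form
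\be
Q_\alpha=2\sum_{n\ge1}\sqrt n\left(i\hat g_na_n^\dagger+{\rm h.c.}\right),\qquad g=\sin(f-\alpha).\label{eq:quad}
\ee
For a vacuum or coherent input, its variance in units of the vacuum variance is
\be
v(\alpha)=2\|g\|^2,\qquad \|g\|^2\equiv\sum_{n\in\mathbb Z}|n||\hat g_n|^2.\label{eq:var}
\ee
This is the $H^{1/2}$ seminorm, on which circle maps are known to act symplectically \cite{nag}. The Cauchy--Schwarz inequality and Parseval's identity give
\be
\|g\|^2\le\sup|g|\,\sup|g'|.\label{eq:interp}
\ee
Uniform convergence with bounded slopes therefore implies convergence in $\|\cdot\|$.

Next, we separate the clock mode from the others. Let $R=(a_1+a_1^\dagger,\,-ia_1+ia_1^\dagger)$, and define $\tilde R$ in the same way from $b$. Then (\ref{eq:quad}) reads
\be
\tilde R_j=\sum_{k=1}^2M_{jk}R_k+\Phi(z_j),\qquad \Phi(z)=\sum_{n\ge2}\left(z_na_n^\dagger+z_n^*a_n\right),\label{eq:channel}
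\ee
with a real $2\times2$ matrix $M$ and two square-summable sequences $z_1,z_2$. The commutation relations imply
\be
\langle z_j,z_k\rangle=Y_{jk}+i(1-\eta)\Omega_{jk},\qquad \eta=\det M,\qquad \Omega=\begin{pmatrix}0&1\\-1&0\end{pmatrix}.\label{eq:gram}
\ee
The real symmetric matrix $Y$ is the covariance of the noise added by the trip. Its eigenvalues are
\be
Y_\pm=\sum_{n\ge2}n\left(|\gamma_n|^2+|\gamma_{-n}|^2\right)\pm2\Big|\sum_{n\ge2}n\gamma_n\gamma_{-n}\Big|.\label{eq:Ypm}
\ee

We will need two properties of this transformation. The first is that $M$ and $z_j$ are continuously differentiable in $\theta$. Indeed, $f_2'$ is Lipschitz, so the difference quotients of $e^{if}$ in (\ref{eq:theta}) converge uniformly with bounded slopes, and (\ref{eq:interp}) applies. The same argument shows that the derivative is continuous.

The second is that \emph{$Y$ is positive definite unless $f$ is a rotation}. Suppose that some $Q_\alpha$ contains no added noise. By (\ref{eq:quad}), $\hat g_n=0$ for $n\ge2$, so $\sin(f-\alpha)=c_0+c_1\sin(y-\beta)$ with $c_1\geq0$. The left-hand side has range $[-1,1]$, which forces $c_0=0$ and $c_1=1$. Since $f$ is an increasing bijection of the circle, $f(y)-\alpha=y-\beta$ modulo $2\pi$.

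\section*{Results}
\subsection*{The best state for a given trip}
We first consider an arbitrary trip whose ray map is not a rotation. A dot will denote a derivative with respect to $\theta$. Let $H_{\max}(N)$ be the supremum of the QFI over all initial states of the clock mode and the memory. Our first main result is
\be
\boxed{\;4\lambda N-O(\sqrt N)\le H_{\max}(N)\le4\lambda N+D,\qquad
\lambda=\text{largest eigenvalue of }\dot M^TY^{-1}\dot M.\;}\label{eq:main1}
\ee
The upper bound holds for every $N$. The constant $D$ depends only on the trip and is given in (\ref{eq:D}).

To prove the upper bound, we use the freedom to act on the unobserved modes, as in the purification method of \cite{fujiwara,escher}. We look for a generator of changes in $\theta$ that is only linear in the initial clock quadratures. Since $Y$ is invertible, we can define
\be
\nu_j=\frac12\sum_l(Y^{-1})_{jl}\,\Phi(iz_l).
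\ee
From $[\Phi(z),\Phi(z')]=2i\,{\rm Im}\langle z,z'\rangle$ we get $i[\nu_j,\tilde R_k]=\delta_{jk}$. The real numbers $T_{jk}=-i[\partial_\theta\tilde R_j,\tilde R_k]$ form a symmetric matrix, because $[\tilde R_j,\tilde R_k]$ does not depend on $\theta$. Now consider the Hermitian operator
\be
K=\frac12\sum_j\{\nu_j,\partial_\theta\tilde R_j\}+\frac12\sum_{jk}T_{jk}\nu_j\nu_k
=\sum_{jk}\nu_j\dot M_{jk}R_k+K_2,\label{eq:K}
\ee
where
\be
K_2=\frac12\sum_j\{\nu_j,\Phi(\dot z_j)\}+\frac12\sum_{jk}T_{jk}\nu_j\nu_k
\ee
acts only on the higher modes. In the commutator with $\tilde R_k$, the terms containing $T$ cancel, leaving
\be
i[K,\tilde R_k]=\partial_\theta\tilde R_k.\label{eq:gen}
\ee

By enlarging the memory we may take the initial state $|\Psi\rangle$ to be pure. The vector $K|\Psi\rangle$ has finite norm, since $K$ is linear in $R$, the mean photon number is finite and the higher modes are empty. Equation (\ref{eq:gen}) gives
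\be
\partial_\theta\langle O\rangle=i\langle K\Psi|O\Psi\rangle-i\langle O\Psi|K\Psi\rangle\label{eq:dO}
\ee
for every Hermitian linear combination $O$ of displacement operators of $\tilde R$, with bounded memory operators as coefficients. Every bounded observable is a bounded strong limit of such combinations. Passing to the limit in the $\theta$-integral of (\ref{eq:dO}) extends that equation to all of them. The Cauchy--Schwarz inequality then yields $(\partial_\theta\langle O\rangle)^2\le4\Var K\,\Var O$, so $H\le4\Var K$.

It remains to compute the variance. The first term in (\ref{eq:K}) puts one photon into the higher modes, while $K_2-\langle K_2\rangle$ puts two. The two contributions are orthogonal. From (\ref{eq:gram}),
\be
4\langle\nu_j\nu_k\rangle=(Y^{-1})_{jk}+i\frac{1-\eta}{\det Y}\Omega_{jk}.
\ee
Moreover, $\langle R_jR_k\rangle=S_{jk}+i\Omega_{jk}$, where $S\ge0$ and $\tr S\le4N+2$. Using $\dot M^T\Omega\dot M=(\det\dot M)\,\Omega$, we obtain
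\be
4\Var K=\tr\big(\dot M^TY^{-1}\dot MS\big)-2(1-\eta)\frac{\det\dot M}{\det Y}+4\Var K_2.
\ee
The trace is at most $\lambda(4N+2)$. This proves the upper bound, with
\be
D=2\lambda-2(1-\eta)\frac{\det\dot M}{\det Y}+4\Var K_2,\label{eq:D}
\ee
where the last variance is taken in the vacuum. As a check, a pure-loss channel gives $\lambda=\eta/(1-\eta)$ and $D=0$, which is the known bound $4\eta N/(1-\eta)$ \cite{escher}.

For the lower bound we may assume $\lambda>0$. We use a bright squeezed state, as in interferometry \cite{caves}. Let $\mathbf e$ be a unit eigenvector belonging to $\lambda$, and put $\mathbf m=Y^{-1}\dot M\mathbf e$. We squeeze the initial quadrature along $M^T\mathbf m$ to variance $e^{-2r}$, displace the state to $\langle R\rangle=2(N-\sinh^2r)^{1/2}\mathbf e$, and measure $\mathbf m\cdot\tilde R$. Since $\mathbf m^T\dot M\mathbf e=\mathbf m^TY\mathbf m=\lambda$, equation (\ref{eq:qfi}) gives
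\be
H\ge\frac{4(N-\sinh^2r)\lambda^2}{\lambda+e^{-2r}|M^T\mathbf m|^2}.
\ee
The choice $e^{2r}=\sqrt N$ completes the proof of (\ref{eq:main1}).

For an interval before or after the trip, there are thus only two possibilities. If $f$ is a rotation, the clock mode merely acquires a phase and keeps its full precision. This happens, for instance, after a whole number of periods of uniform acceleration \cite{bruschi12}. In every other case, Heisenberg scaling is lost for all states. In particular, the fraction of the QFI retained by squeezed vacuum is at most $\lambda/(2N)+O(N^{-2})$.

\subsection*{Small accelerations}
Let us evaluate these expressions on the trajectories of \cite{source}. We fix the shape and duration of the trip and let its amplitude $h$ tend to zero. Integrating the ray equation gives $f=y+\Theta+\epsilon(y)+O(h^2)$, where
\be
\epsilon(y)=\int h(s)w(y+s)\,ds,\qquad\hat\epsilon_k=\hat w_k\int h(s)e^{iks}ds.\label{eq:eps}
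\ee
Hence $\gamma_n\simeq ie^{i\Theta}\hat\epsilon_{n-1}$ for $n\ne1$, in agreement with \cite{bruschi13}. By (\ref{eq:fprime}) and (\ref{eq:interp}), the remainder in $e^{if}$ has norm $O(h^{3/2})$. The matrix $\dot M$ is orthogonal up to $O(h)$, so $\lambda=[1+o(1)]/Y_-$.

Consider a single segment of constant acceleration and duration $\pi$, which is the most damaging building block in \cite{source}. Here $\gamma_n\simeq4he^{i\Theta}/[\pi^2(n-1)^3]$ for even $n$. Over positive even $n$ we have
\be
\sum n\left[\frac1{(n-1)^6}+\frac1{(n+1)^6}\right]=\frac{31\zeta(5)}{16},\qquad
\sum\frac n{(n^2-1)^3}=\frac{7\zeta(3)-6}{32}.
\ee
Inserting these sums in (\ref{eq:Ypm}), we find
\be
\lim_{N\to\infty}\frac{H_{\max}(N)}N=\frac{4\pi^4\,[1+o(1)]}{[31\zeta(5)-7\zeta(3)+6]\,h^2}\approx\frac{13.1}{h^2}.
\ee
This asymptote crosses $8N^2$ at $N\approx1.6/h^2$. For $h=0.1$ the crossing is at about $160$ photons, above the range $N\le10$ plotted in \cite{source}.

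Motion can also help. For a coherent state and an interval after the trip, the covariance term of the QFI does not depend on $N$. We maximise the other term over the initial phase, using (\ref{eq:quad}) and $\dot g=\cos(f-\alpha)$. The result is
\be
H=4GN+H_{\rm vac},\qquad G=\max_\alpha\frac{A(\alpha)^2}{v(\alpha)},\qquad
A(\alpha)=\frac1\pi\left|\int_0^{2\pi}\cos(f-\alpha)e^{-iy}dy\right|,\label{eq:G}
\ee
where $H_{\rm vac}\ge0$ is the QFI for a vacuum input. We call $G$ the \emph{gain} of the trip. If $G>1$, the precision is improved by at least this factor at every photon number.

A gain already occurs for the twin-paradox trip of \cite{twin,source}. Let its four accelerated segments, with signs $+,-,-,+$, each last $\vartheta$, and let its two coasting segments last $2\pi-\vartheta$. We work in the rotating coordinate $y-s$ and write $W(y)=\int_0^\vartheta w(y+s)ds$. Iterating the ray equation once shows that the first segment acts as
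\be
y\mapsto y+hW+h^2\Big[w(y+\vartheta)W-\int_0^\vartheta w(y+s)^2ds\Big]+O(h^3).
\ee
The kinks of $w$ affect this expansion only during a time $O(h)$, and their effect is included in the remainder. The second accelerated segment acts in the same way with $h\to-h$. The outward leg is therefore $y\mapsto y+h^2E(y)+O(h^3)$, with
\be
E(y)=\big[w(y)+w(y+\vartheta)\big]W(y)-2\int_0^\vartheta w(y+s)^2ds.
\ee
The return leg adds $h^2E(y+\vartheta)$. It follows that $|\gamma_1|=1+O(h^3)$ and $|\gamma_{-1}|=2h^2|\hat E_2\cos\vartheta|+O(h^3)$, while $Y=O(h^3)$ by (\ref{eq:interp}). To order $h^2$ the trip is a pure squeezer, and $G=1+4|\gamma_{-1}|+O(h^3)$.

The second Fourier coefficient of $w^2$ is $1/(2\pi^2)$. Multiplying the Fourier series in $E$ gives
\be
e^{-i\vartheta}\hat E_2=\frac8{\pi^4}\sum_{j\in\mathbb Z}\frac{\sin\vartheta+\sin2j\vartheta}{(2j+1)^3(2j-1)^2}-\frac{\sin\vartheta}{\pi^2}.
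\ee
With $\sum_{j\in\mathbb Z}(4j^2-1)^{-3}=-3\pi^2/32$, we arrive at
\be
G=1+\frac{2h^2}{\pi^2}\,|\cos\vartheta|\,\Big|\sin\vartheta-\frac{128}{\pi^2}\sum_{j\ge1}\frac{j\sin2j\vartheta}{(4j^2-1)^3}\Big|+O(h^3).\label{eq:twin}
\ee
For $\vartheta=3\pi/4$ this is $G\approx1+0.170\,h^2$. Improving a bright clock therefore does not require large accelerations.

\subsection*{The largest possible gain}
We now optimise over all rigid trajectories in flat spacetime. The relevant resource is the total rapidity
\be
\frac1c\int|a|\,d\tau=\frac1\pi\int|h|\,ds,
\ee
which determines the fuel that a rocket needs for the trip. Let $G_{\max}(\varrho)$ and $v_{\min}(\varrho)$ be the supremum of the gain and the infimum of the quadrature variance over trips with total rapidity at most $\varrho$. Our second main result is that, as $\varrho\to\infty$,
\be
\boxed{\;G_{\max}(\varrho)=\frac{4\varrho}{\pi^2}+O(\ln\varrho),\qquad
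v_{\min}(\varrho)=\frac4\varrho\left[1+O\!\left(\frac{\ln\varrho}\varrho\right)\right].\;}\label{eq:main2}
\ee
Both formulas remain true if we allow only round trips whose acceleration, speed and distance from the starting point stay below any given positive bounds.

Let us first show that no trip does better. Since $|\cos(f-\alpha)|\le1$, equation (\ref{eq:G}) gives $A\le4/\pi$. It is therefore enough to bound $v$ from below.

Equation (\ref{eq:fprime}) gives $f'\le e^\varrho$. Rigidity imposes a stronger condition on pairs of rays. Let $d(s)\le\pi$ be the distance between two rays on the circle, and let $p(s)$ be the product of their stretching factors $f'$ up to time $s$. The slope $w'$ is $1/\pi$ on one half of the circle and $-1/\pi$ on the other. If both rays are in the same half, then $\ln p$ changes at the rate $2hw'$ and $\ln d$ at the rate $hw'$. If they are in opposite halves, then $p$ is stationary and $\ln d$ changes at a rate of at most $|h|/\pi$. In both cases $\ln(p/d)$ changes at a rate of at most $|h|/\pi$. Hence
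\be
f'(y_1)f'(y_2)\le\frac{\pi e^\varrho}{\operatorname{dist}(y_1,y_2)}.\label{eq:pair}
\ee

Fix $\alpha$, assume $\varrho\ge2$, and put $\varepsilon=\varrho^{-1/2}$. Let $J_\pm$ be the preimages under $f$ of the arcs of length $2\varepsilon$ centred at $\alpha\pm\pi/2$. On these preimages, $\pm g\ge\cos\varepsilon$. Denote their lengths by $\ell_\pm$ and the distance between them by $d_0<\pi$. Integrating $f'\le e^\varrho$ over $J_\pm$, and (\ref{eq:pair}) over $J_+\times J_-$, we get
\be
\ell_\pm\ge2\varepsilon e^{-\varrho},\qquad \ell_+\ell_-\ge4\varepsilon^2d_0e^{-\varrho}/\pi.\label{eq:lengths}
\ee
Let $J'_\pm\subset J_\pm$ be the subarcs of length $\ell'_\pm=\min(\ell_\pm,d_0)$ that border a gap of length $d_0$. Then
\be
\frac{d_0^2}{\ell'_+\ell'_-}\le\frac{\pi^2e^\varrho}{4\varepsilon^2}.\label{eq:ratio}
\ee
This follows from the second inequality in (\ref{eq:lengths}) if both $\ell_\pm\le d_0$, and from the first if only one of them is. In the remaining case the left-hand side equals one.

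We conclude with a standard estimate from potential theory. Let $\mu$ be the uniform probability measure on $J'_+$ minus that on $J'_-$, and put $\mu_n=\int e^{iny}d\mu$. By the Cauchy--Schwarz inequality and (\ref{eq:var}),
\be
4\cos^2\varepsilon\le\Big(\int g\,d\mu\Big)^2\le v\,\mathcal E,\qquad
\mathcal E=\sum_{n\ge1}\frac{|\mu_n|^2}n=-\iint\ln|e^{iy}-e^{iy'}|\,d\mu(y)\,d\mu(y').
\ee
Within each subarc, the chord is at least $2|y-y'|/\pi$, and the mean of $-\ln|y-y'|$ is $3/2-\ln\ell'_\pm$. Between the two subarcs, the chord is at most $3d_0$. Using (\ref{eq:ratio}),
\be
\mathcal E\le\ln\frac{d_0^2}{\ell'_+\ell'_-}+3+2\ln\frac{3\pi}2\le\varrho+\ln\varrho+8.
\ee
Every trip with total rapidity at most $\varrho$ therefore satisfies
\be
v\ge\frac{4(1-1/\varrho)}{\varrho+\ln\varrho+8},\qquad
G\le\frac4{\pi^2}\,\frac{\varrho+\ln\varrho+8}{1-1/\varrho}.\label{eq:upper}
\ee

\subsection*{Trips that reach the limit}
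Let us now construct trips that saturate (\ref{eq:upper}). We say that a circle map has \emph{cost} at most $\mathcal C$ if it is a uniform limit of ray maps of round trips with two properties. Their total rapidity is at most $\mathcal C+o(1)$, and their maximal acceleration, speed and excursion tend to zero. The slopes of these ray maps are bounded by $e^{\mathcal C+o(1)}$. Hence the cost of a composition is at most the sum of the costs. By (\ref{eq:interp}), $A$ and $v$ also converge to their values for the limiting map. Rotations cost nothing, since they are produced by waiting. We write $\TV$ for the total variation of a function.

\emph{Step 1: antiperiodic flows.} Let $X_t(y)$, $0\le t\le1$, be a continuous vector field on the circle with $X_t(y+\pi)=-X_t(y)$. Assume that it is Lipschitz in $y$, with $\TV(X_t')$ bounded in $t$. We claim that its flow from $t=0$ to $t=1$ has cost at most
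\be
\frac14\int_0^1\TV(X'_t)\,dt.\label{eq:cost}
\ee
Smoothing in $y$ preserves antiperiodicity and does not increase $\TV(X_t')$. By Gronwall's inequality, it changes the flow arbitrarily little. We can then freeze $X_t$ on short intervals of $t$, which replaces the integral by a Riemann sum. It thus suffices to treat a smooth field $X$ that does not depend on $t$.

Choose $s_0$ with $X'(-s_0)=0$, and apply for one period the acceleration
\be
h(s)=\frac{\pi\delta}4X''(-s),\qquad s_0\le s\le s_0+2\pi.\label{eq:drive}
\ee
The second derivative of $w$ consists of point masses $2/\pi$ at $0$ and $-2/\pi$ at $\pi$. The displacement (\ref{eq:eps}) therefore satisfies $\epsilon''=\delta X''$. Both $\epsilon$ and $X$ have zero mean, so $\epsilon=\delta X$. In the rotating coordinate, one cycle acts as $y\mapsto y+\delta X(y)+O(\delta^2)$. Repeating it $1/\delta$ times is the Euler scheme for the flow of $X$, which converges uniformly as $\delta\to0$. A final pause until $s$ is a multiple of $2\pi$ removes the rotation.

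During a cycle, the rapidity of the cavity is $\chi(s)=-\delta X'(-s)/4$. It vanishes at both ends and is antiperiodic, so $\int\sinh\chi\,ds=0$. Each cycle is thus an exact round trip, with acceleration, speed and excursion $O(\delta)$. It spends a rapidity $\frac\delta4\int|X''|dy$, which proves (\ref{eq:cost}).

\emph{Step 2: two families of maps.} The field $X=t_0\sin(y-y_0)$, with $t_0>0$, generates the M\"obius map
\be
\tan\frac{m(y)-y_0}2=e^{t_0}\tan\frac{y-y_0}2,
\ee
familiar from oscillating cavities \cite{lambrecht}. Both $m$ and its inverse have cost at most $t_0$, and
\be
|\ln m'|\le t_0,\qquad\TV(\ln m')=4t_0.\label{eq:mobius}
\ee
With $t_0=\ln\cot(\ell/4)$, it stretches the arc of length $\ell<\pi$ centred at $y_0$ onto a semicircle.

Next, let $P$ be any smooth increasing diffeomorphism of $[0,\pi]$. The interpolation $P_t(y)=(1-t)y+tP(y)$ is the flow of the field defined by $X_t(P_t(y))=P(y)-y$. This field vanishes at $0$ and $\pi$, so it has a continuous antiperiodic extension. The extended flow $\bar P$ equals $P$ on $[0,\pi]$ and maps $[\pi,2\pi]$ onto itself. We have
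\be
X_t'(P_t(y))=\frac{P'-1}{P_t'}=\partial_t\ln P_t',\qquad
\partial_y\frac{P'-1}{P_t'}=\frac{P''}{(P'_t)^2},\qquad
\int_0^1\frac{dt}{(P_t')^2}=\frac1{P'}.
\ee
Each open semicircle therefore contributes $\TV(\ln P')$ to the integral in (\ref{eq:cost}). Each of the two jumps of $X_t'$, at $0$ and $\pi$, contributes at most $|\ln P'(0)|+|\ln P'(\pi)|$. The cost of $\bar P$ is at most
\be
\frac12\Big[\TV(\ln P')+|\ln P'(0)|+|\ln P'(\pi)|\Big].\label{eq:costP}
\ee

\emph{Step 3: arbitrary maps.} Let $F$ be any smooth increasing diffeomorphism of the circle. Take an arc $U$ such that $U$ and $F(U)$ are both shorter than $\pi$. Let $m_1$ and $m_2$ be M\"obius maps, followed by rotations, that send $U$ and $F(U)$ onto $[\pi,2\pi]$. Their parameters are $t_1=\ln\cot(|U|/4)$ and $t_2=\ln\cot(|F(U)|/4)$. Let $P$ be the restriction of $m_2\circ F\circ m_1^{-1}$ to $[0,\pi]$. Then
\be
f=m_2^{-1}\circ\bar P\circ m_1
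\ee
equals $F$ outside $U$ and maps $U$ onto $F(U)$. The chain rule, (\ref{eq:mobius}) and (\ref{eq:costP}) show that its cost is at most
\be
\mathcal C=\frac12\TV(\ln F')+4(t_1+t_2)+\max_{\partial U}|\ln F'|.\label{eq:costF}
\ee

The error $\Delta=e^{if}-e^{iF}$ vanishes outside $U$. With $\ell=|F(U)|$, it obeys $\int|\Delta'|dy\le2\ell$. It also obeys $|\Delta'|\le2e^{\mathcal C}$, because $F'=1$ somewhere and hence $\ln F'\le\frac12\TV(\ln F')$. We use $|\hat\Delta_n|\le\ell/(\pi|n|)$ for $|n|\le n_0$, and Parseval's identity for $\Delta'$ above $n_0$. This gives
\be
\|\Delta\|^2\le\frac{2\ell^2}{\pi^2}(1+\ln n_0)+\frac{2\ell e^{\mathcal C}}{\pi n_0}
=O\Big(\ell^2\big[1+\mathcal C+|\ln\ell|\big]\Big),\label{eq:error}
\ee
where we chose $n_0=\lceil e^{\mathcal C}/\ell\rceil$. For fixed $F$, the error tends to zero as $U$ shrinks. Arbitrarily gentle rigid motion can therefore reproduce the effect of any smooth circle map on the clock mode, to any accuracy.

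\emph{Step 4: the optimal map.} For large $\Lambda$, define $F$ on $[0,\pi]$ by
\be
\tanh(\Lambda\cos F)=\tanh\Lambda\,\cos y,\label{eq:target}
\ee
and extend it to an odd map of the circle. Differentiating, and writing $\xi=\cos F$, we find
\be
F'=\frac{e^\Lambda}{\cosh\Lambda}\cosh(\Lambda\xi)\sqrt{\kappa(\Lambda-\Lambda\xi)\,\kappa(\Lambda+\Lambda\xi)},\qquad
\kappa(x)=\frac{1-e^{-2x}}{2x}.\label{eq:Fprime}
\ee
The right-hand side is a smooth positive function of $\xi$, so $F$ is a smooth diffeomorphism. Around the circle, $\xi$ goes monotonically from $1$ to $-1$ and back. The function $\kappa$ decreases from $1$ to about $1/(4\Lambda)$ on $[0,2\Lambda]$. Therefore
\be
\TV(\ln F')\le4\ln\cosh\Lambda+O(\ln\Lambda)\le4\Lambda+O(\ln\Lambda).
\ee

We take $\alpha=-\pi/2$, so that $g=\cos F$. With $q=\tanh(\Lambda/2)$, equation (\ref{eq:target}) is equivalent to
\be
\cos F=\frac2\Lambda\,{\rm Re}\artanh(qe^{iy})=\frac2\Lambda\sum_{n\ {\rm odd},\,n>0}\frac{q^n}n\cos ny.
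\ee
The variance and the signal amplitude are then
\begin{align}
v&=\frac4{\Lambda^2}\artanh q^2=\frac{2\ln\cosh\Lambda}{\Lambda^2}\le\frac2\Lambda,\\
A&=\frac2\pi\int_0^\pi\sin F\sin y\,dy\ge\frac4\pi-\frac2\pi\int_0^\pi\cos^2F\,dy=\frac4\pi-O(\Lambda^{-2}).
\end{align}

Finally, we apply Step 3 with $U$ centred at $\pi/2$ and of length $1/\Lambda$. On this arc $\Lambda\xi=O(1/\Lambda)$, so (\ref{eq:Fprime}) gives $F'=[1+o(1)]/\Lambda$. Hence $\ell=[1+o(1)]\Lambda^{-2}$, and $t_1,t_2=O(\ln\Lambda)$. By (\ref{eq:costF}) the cost is at most $2\Lambda+O(\ln\Lambda)$. By (\ref{eq:error}), replacing $F$ by $f$ changes $\sqrt v$ and $A$ by $O(\Lambda^{-3/2})$. There are thus arbitrarily gentle round trips with total rapidity at most $2\Lambda+O(\ln\Lambda)$ and
\be
v\le\frac2\Lambda\left[1+O(\Lambda^{-1})\right],\qquad G\ge\frac{8\Lambda}{\pi^2}-O(1).
\ee
Taking $\Lambda=\varrho/2-O(\ln\varrho)$ and comparing with (\ref{eq:upper}) proves (\ref{eq:main2}).

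The gain concerns time that elapses after the trip. It cannot apply to an interval that ended before departure, because a fixed channel never increases the QFI. It also requires the initial phase to be synchronised with the motion. To see this, let $\sigma=MM^T+Y$ be the final covariance matrix. The gains for the best and worst initial phases are the eigenvalues of $M^T\Omega^T\sigma^{-1}\Omega M$, and their product is $\eta^2/\det\sigma\le1$.

\section*{Photon leakage}
In this section, we include leakage between the trip and the readout. We model it by a beam splitter of transmissivity $\mathcal T<1$, which gives
\be
M\to\sqrt{\mathcal T}\,M,\qquad Y\to\mathcal TY+(1-\mathcal T)I.
\ee
This adds one vacuum mode to (\ref{eq:channel}) and leaves the proof of (\ref{eq:main1}) unchanged. The noise matrix is now positive definite for every trajectory. For a clock at rest, no state exceeds $H=4\mathcal TN/(1-\mathcal T)$.

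For a moving clock prepared in a coherent state, the gain becomes
\be
G=\max_\alpha\frac{\mathcal TA(\alpha)^2}{\mathcal Tv(\alpha)+1-\mathcal T}<\frac{16}{\pi^2}\,\frac{\mathcal T}{1-\mathcal T}.
\ee
The trips constructed above have $A\to4/\pi$ and $v\to0$, so they approach this bound as $\varrho\to\infty$. A coherent state taken on such a trip can then outperform every state of a stationary clock with the same initial photon number and leakage, by a factor approaching $16/\pi^2$. The additional energy is supplied by the motion.

Leakage during the trip is not included here, and it would penalise the long, gentle trajectories. Moreover, the maps (\ref{eq:target}) stretch some rays by a factor exponential in $\varrho$, so they rely on mirrors that reflect up to very high frequencies. Equation (\ref{eq:main2}) is thus a limit of the ideal model. The four-segment trip behind (\ref{eq:twin}) is closer to the superconducting implementations discussed in \cite{twin,bosco}.

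\section*{Summary and conclusions}
In summary, we have obtained two asymptotically tight limits on the precision of a moving light clock. For any acceleration and tidal field, the best initial state has a QFI of $4\lambda N$ to leading order, unless the ray map is a rotation. A bright squeezed state and homodyne detection attain this value, so neither non-Gaussian states nor entanglement with a memory improve the slope. In flat spacetime, motion can multiply the QFI of a coherent state by $4\varrho/\pi^2+O(\ln\varrho)$ at every photon number, and no rigid trajectory does better. The improvement that was previously seen only for very weak states thus extends to all photon numbers, and its largest size is set by the total rapidity of the trip. The corresponding optimum for a trip of limited duration, with leakage along the way, remains open.

\end{document}
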